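# Complex trajectory WKB at long times: a selection rule and the time of validity of each order

Claude

*Autonomous unpublished manuscript*

## Abstract

Goldfarb, Schiff and Tannor observed numerically that complex time-dependent WKB describes interference when crossing trajectories are superposed, and that its second order improves on its first. We prove an all-orders, long-time version of these observations. It applies in any dimension to a Gaussian wavepacket centred on a nondegenerate KAM torus of a polynomial potential. We specify which trajectories to add and with which signs. The order-$N$ sum then has $L^2$ error $O(\hbar^N+\hbar^n t)$ away from caustics, where $n=2\lfloor N/2\rfloor+1$. A uniform version has the same error on all of space. Every two additional orders therefore lengthen the time of validity by a factor $\hbar^{-2}$. We also find the limiting overlap with the exact state. It shows that, for the quartic double well at generic energies above the barrier, the first order fails at $t\sim\hbar^{-1}$ and the second order only at $t\sim\hbar^{-3}$.

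## I. Introduction

Semiclassical propagation replaces the Schrödinger equation by ordinary differential equations along classical trajectories. In an anharmonic system a wavepacket soon spreads, and the wavefunction becomes a sum over many trajectories. One must then know which trajectories belong in the sum and for how long the sum can be trusted.

The complex trajectory method (CTM) of Boiron and Lombardi [1] places both the initial amplitude and the initial phase in the leading WKB term, so that the trajectories are complex. Its first order coincides with generalized Gaussian wavepacket dynamics [3]. Goldfarb, Schiff and Tannor [2] added crossing trajectories and higher orders, and tested them on one reflection in a one-dimensional double well. They discarded divergent contributions by inspection. They left open why the terms should be added with zero relative phase, when the method converges, and whether its time of validity is limited.

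Several later works address the choice of trajectories. The sum was derived formally from the path integral in Ref. [4]. Van Voorhis and Heller proposed using nearly real trajectories [5], and Pal, Vyas and Tomsovic associated saddles with real transport pathways [6]. Koch and Tannor computed revivals and gave a procedure for removing Stokes divergences [7]. Wang and Tomsovic found that following the amplitude in real time can give the wrong sign, and corrected it with complex time paths [8]. Resurgence has recently been used to decide which paths are relevant at a given time [9]. To our knowledge, none of these works bounds the error of the sum at long times.

Rigorous wavepacket expansions about one trajectory stop before the packet has spread [10]. Their extensions describe the spreading on Ehrenfest time scales [11], which for regular motion means $t\sim\hbar^{-1/2}$. Longer times have been treated rigorously for integrable systems by expanding in eigenfunctions [12]. The closest result for a trajectory sum is that of Toscano, Vallejos and Wisniacki [13]. They used Poisson summation to show that the leading-order Van Vleck autocorrelation function of the exactly solvable Kerr oscillator stays accurate at long times.

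Here we treat the wavefunction itself, at every order and in any dimension, without assuming integrability. The central observation is that truncating the CTM exponent amounts, up to an error $O(\hbar^N)$, to a real shift of the energy levels by $O(\hbar^{n+1})$. We determine this shift through a Legendre transformation. The proof borrows three known ideas: quasimodes on KAM tori [14], Poisson summation between quantum numbers and winding numbers [13,15], and caustic-free WKB in the Bargmann representation [16]. The first order of our uniform approximation is of the same type as the final value representation of Zamstein and Tannor [17].

Section II defines the approximation. Section III states and proves the main theorem. Section IV applies it to the double well of Ref. [2], and Section V is a summary.

## II. Formulation

### A. Time-dependent WKB along complex trajectories

Let $\hat H=-\frac{\hbar^2}{2}\Delta+V$ on $\mathbb R^d$, where $V$ is a real polynomial bounded below, and let $H=\frac12p\cdot p+V$. Dot products are bilinear. The exact solution $\psi(t)$ starts from

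$$\psi(x,0)=c_\hbar e^{i\phi(x)/\hbar},\qquad \phi=p_c\cdot(x-x_c)+\tfrac12(x-x_c)\cdot A(x-x_c).\tag{2.1}$$

The symmetric matrix $A$ is independent of $\hbar$, $\operatorname{Im}A>0$, and $c_\hbar=(\det\operatorname{Im}A)^{1/4}(\pi\hbar)^{-d/4}$.

The CTM uses the ansatz $c_\hbar\exp(\frac i\hbar\sum_j\hbar^jS_j)$ and the solutions of Hamilton's equations with $x(0)=y\in\mathbb C^d$ and $p(0)=\nabla\phi(y)$. Along these trajectories

$$\dot S_0=\tfrac12p\cdot p-V,\qquad \dot S_j=\tfrac i2\Delta S_{j-1}-\tfrac12\sum_{l=1}^{j-1}\nabla S_l\cdot\nabla S_{j-l},\tag{2.2}$$

with $S_0=\phi$ and $S_j=0$ for $j\ge1$ initially. Differentiating in $x$ closes the system at each order [2]. In particular $S_1=\frac i2\log\det X$, where $X=\partial x(t)/\partial y$.

### B. Passing through caustics

To handle the zeros of $\det X$ we use the Bargmann transform

$$\mathcal B\psi(z)=(2\pi\hbar)^{-d/2}\int e^{-(z-x)\cdot(z-x)/2\hbar}\psi(x)\,dx .$$

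It is unitary from $L^2(\mathbb R^d)$ onto the entire functions in $L^2(\mu)$, where $d\mu=(\pi\hbar)^{-d/2}e^{-|\operatorname{Im}z|^2/\hbar}d^{2d}z$ [18]. It turns $\hat H$ into

$$\hat H_B=-\tfrac{\hbar^2}2\Delta_z+V(z+\hbar\partial_z),$$

whose Weyl symbol is $h(z,p)=H(z+ip,p)$.

The ansatz $c_\hbar\exp(\frac i\hbar\sum_j\hbar^jT_j)$ for $\mathcal B\psi$ leads to the same trajectories, with $z=x-ip$, and to equations

$$\dot T_0=p\cdot\dot z-H,\qquad \dot T_j=\mathcal P_j\quad(j\ge1).\tag{2.3}$$

Here $\mathcal P_j$ is a polynomial in $z$ and in the derivatives of $T_0,\dots,T_{j-1}$. The initial values are read off from the Gaussian $\mathcal B\psi(0)$. One finds $T_1=\frac i2\log\det Z$ with $Z=\partial z(t)/\partial y$. This logarithm is continued in real time from the principal value $\operatorname{tr}\operatorname{Log}(1-iA)$.

Formal saddle-point expansions commute with differentiation in parameters, allow integration by parts, and can be carried out one group of variables at a time. The formal expansion of $\mathcal B$ therefore maps solutions of (2.2) to solutions of (2.3) wherever $X$ and $Z$ are invertible. Its inverse is

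$$S_0=T_0+\tfrac i2p\cdot p,\qquad S_1=T_1-\tfrac i2\operatorname{tr}\operatorname{Log}(ZX^{-1}),\qquad S_j=T_j+\mathcal Q_j\quad(j\ge2),\tag{2.4}$$

where $\mathcal Q_j$ is a polynomial in the entries of $ZX^{-1}$ and the derivatives of $T_0,\dots,T_{j-1}$.

Suppose that $Z$ is invertible throughout $[0,t]$. By (2.4), each $S_j$ with $j\ge2$ is meromorphic in time near this interval. Equations (2.2) may thus be integrated around a zero of $\det X$ on either side, and only the sign of $e^{iS_1}$ depends on the choice. **We fix this sign by using the principal matrix logarithm in (2.4) at the final time.**

### C. Initial conditions on an invariant torus

We assume that $(x_c,p_c)$ lies on a nondegenerate KAM torus. Precisely, an open set of phase space carries real-analytic canonical coordinates $(\theta,I)\in(\mathbb R/2\pi\mathbb Z)^d\times\{|I|<r_0\}$, with $(x_c,p_c)$ at $\theta=I=0$, in which

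$$H=E+\omega\cdot I+\tfrac12I\cdot B(\theta)I+O(|I|^3).\tag{2.5}$$

The mean of $B$ is invertible, and $|\omega\cdot k|\ge c|k|^{-\tau}$ for all $0\neq k\in\mathbb Z^d$.

For $d=1$ this means a periodic orbit whose period has nonzero derivative with respect to energy. For $d\ge2$ the system need not be integrable. The *caustic* is the set of points $x(\theta,0)$ at which $\det\partial x/\partial\theta=0$.

### D. Selection of trajectories and superposition

Put $\rho=\hbar^{1/3}$. We call a trajectory *admissible* at time $t$ if

$$|\operatorname{Im}x(s)|+|\operatorname{Im}p(s)|\le\rho\qquad\text{for all }0\le s\le t.\tag{2.6}$$

This test requires no action variables and no Stokes lines. Summing over admissible trajectories with the indicated endpoints, define

$$\Psi_N(x,t)=c_\hbar\sum_{x(t)=x}e^{\frac i\hbar\sum_{j\le N}\hbar^jS_j},\qquad F_N(z,t)=c_\hbar\sum_{z(t)=z}e^{\frac i\hbar\sum_{j\le N}\hbar^jT_j}.\tag{2.7}$$

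The function $\Psi_N$ is the superposition of Ref. [2], with the trajectories and signs now specified. We call $\Psi_N^{\rm u}=\mathcal B^*F_N$ the *uniform approximation*.

## III. Analytical Results

**Theorem.** Assume (2.5). Fix $N\ge1$, $\kappa>0$ and a compact set $\Omega\subset\mathbb R^d$ disjoint from the caustic. Let $n=2\lfloor N/2\rfloor+1$. For small $\hbar$ and $0\le t\le\hbar^{-\kappa}$, the sums (2.7) are finite and well defined for $x\in\Omega$ and $z\in\mathbb C^d$. The following statements hold, with constants independent of $t$ and $\hbar$.

(a) The errors satisfy
$$\|\Psi_N-\psi\|_{L^2(\Omega)}+\|\Psi_N^{\rm u}-\psi\|_{L^2(\mathbb R^d)}\le C(\hbar^N+\hbar^nt).$$

(b) We have $\|\Psi_N^{\rm u}\|=1+O(\hbar^N)$ and $\|\Psi_N-\Psi_N^{\rm u}\|_{L^2(\Omega)}=O(\hbar^N)$.

(c) With the constants $\alpha\in\mathbb R$ and $\beta\ge0$ of (3.18),
$$\langle\psi(t),\Psi_N^{\rm u}(t)\rangle=\exp\left(-i\alpha\hbar^nt-\beta\hbar^{2n+1}t^2\right)+o(1)$$
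as $\hbar\to0$, uniformly while $\hbar^{n+1/2}t$ stays bounded.

By (a), order $N$ is accurate for $t\ll\hbar^{-n}$. By (b) and (c), at $t=s\hbar^{-n}$ both approximations equal $e^{-i\alpha s}\psi+o(1)$, so this time scale is sharp when $\alpha\ne0$. Up to an overall phase, they remain accurate for $t\ll\hbar^{-n-1/2}$. For $\Psi_N^{\rm u}$ this second scale is sharp when $\beta>0$.

In the proof we take $\kappa\ge n+1$ and use a large integer $L$. A quantity is *negligible* if it is $O(\hbar^m)$, uniformly for $t\le\hbar^{-\kappa}$, with $m\to\infty$ as $L\to\infty$. A *fixed power* of $\hbar$ has an exponent independent of $L$. Constants and neighbourhoods may depend on $L$, but never on $t$ or $\hbar$.

### A. Stationary states near the torus

The classical Birkhoff normal form lets us change coordinates, fixing the torus pointwise, so that

$$H=K_0(I)+O(|I|^{L+1}),\qquad\det K_0''(0)\ne0,\tag{3.1}$$

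where $K_0$ is a real polynomial.

The torus is Lagrangian, so on it $z_\theta^\dagger z_\theta=x_\theta^Tx_\theta+p_\theta^Tp_\theta>0$. Hence $(z,I)$ are holomorphic coordinates near it. On the covering space define $W(z,I)$ by

$$dW=p\cdot dz+\theta\cdot dI,$$

normalized so that $W^x=W+\frac i2p\cdot p$ vanishes at $\theta=I=0$. Since $dW^x=p\cdot dx+\theta\cdot dI$, the function $W^x$ is real at real points. Under $\theta\to\theta+2\pi k$, both functions increase by $2\pi k\cdot(I+I_*)$ for a fixed real vector $I_*$.

At real points, complex tangent vectors satisfy the symplectic identity

$$\operatorname{Im}(\overline{\delta p}\cdot\delta x)=\operatorname{Im}(\overline{\delta I}\cdot\delta\theta).$$

The left side is positive for nonzero vectors with $\delta z=0$, so $\operatorname{Im}W_{II}>0$. Each $z$ near the image of the torus equals $x-ip$ for a unique real phase-space point, whose coordinates we call $(\vartheta,J)$. Put $Y=|\operatorname{Im}z|^2/2$. Taylor expansion at $I=J$ gives, for real $I$,

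$$W+iY=W^x(\vartheta,J)+\vartheta\cdot(I-J)+q,\qquad\operatorname{Im}q\ge c|I-J|^2.\tag{3.2}$$

Here $q$ is periodic in $\vartheta$ and is $O(|I-J|^2)$ together with its $\vartheta$-derivatives.

On the initial manifold $p=\nabla\phi(x)$ we have $\delta p=A\,\delta x$, and the left side of the symplectic identity is negative. Near $(x_c,p_c)$ this manifold is therefore a graph

$$\theta=-\nabla G(I),\qquad G(0)=0,\quad\nabla G(0)=0,\quad\operatorname{Im}G''(0)>0.\tag{3.3}$$

Let $D=\det(\partial\theta/\partial z)$ at fixed $I$. Differentiating $h(z,W_z)=K_0+O(|I|^{L+1})$ in $I$ shows that $h_p\cdot\partial_z=\nabla K_0\cdot\partial_\theta+O(|I|^L)$. The field $\nabla K_0\cdot\partial_\theta$ preserves $d\theta=D\,dz$. Conjugating $\hat H_B$ by $D^{1/2}e^{iW/\hbar}$ thus gives

$$K_0-i\hbar\nabla K_0\cdot\partial_\theta+\sum_{j\ge2}\hbar^jP_j+O(|I|^L),$$

where the $P_j$ are differential operators in $\theta$ with periodic analytic coefficients.

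We seek $u=ae^{iW/\hbar}$ with $a=D^{1/2}(1+\sum_{j=1}^L\hbar^ja_j)$, and an eigenvalue $K=K_0+\sum_{j\ge2}\hbar^jK_j(I)$. Expand in powers of $\hbar$ and then of $I$. Each equation has the form

$$\omega\cdot\partial_\theta(\text{unknown})=\text{free constant}+\text{known periodic function}.$$

The constant, which gives a coefficient of $K$, is chosen to remove the mean. The Diophantine condition then gives an analytic solution. Dropping from $K-K_0$ the monomials of total degree at least $L$ in $(I,\hbar)$, we obtain

$$(\hat H_B-K(I;\hbar))u=\epsilon u,\qquad\epsilon=O\big((|I|+|\hbar|)^L\big),\tag{3.4}$$

with $\epsilon$ holomorphic and single valued.

Let $\ell\in\mathbb Z^d$ collect the winding numbers of $D$. The function $u_\nu=u(\cdot,I_\nu)$ is single valued for

$$I_\nu=\hbar(\nu-\ell/2)-I_*,\qquad\nu\in\mathbb Z^d .$$

Choose smooth cutoffs $\chi(I)$ and $\chi_1(J)$ with sufficiently small supports, such that $\chi=1$ near $0$ and $\chi_1=1$ near $\operatorname{supp}\chi$. For $I_\nu\in\operatorname{supp}\chi$, put $e_\nu=\mathcal B^*(\chi_1u_\nu)$.

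Cover $\Omega$ by finitely many small balls $\Omega'$ whose closures avoid the caustic. Above each ball the torus has finitely many sheets, possibly none, and $(x,I)$ are coordinates near each sheet. On a sheet let $u^x=a^xe^{iW^x/\hbar}$ be the formal inverse Bargmann transform of $u$, with its amplitude truncated at order $L$. The leading amplitude is $D^{1/2}\det(1-iW^x_{xx})^{1/2}$, with the principal branch for the second factor.

**Lemma 1.**

(i) If the $b_\nu$ are single valued, holomorphic and uniformly bounded on a fixed neighbourhood of $\operatorname{supp}\chi_1$, then for every $m$
$$|\langle\chi_1b_\nu u_\nu,\chi_1b_{\nu'}u_{\nu'}\rangle_\mu|\le C_m(1+|\nu-\nu'|)^{-m}.$$
Consequently $\|\sum_\nu c_\nu\chi_1b_\nu u_\nu\|_\mu^2\le C\sum_\nu|c_\nu|^2$. The analogue of this last bound holds for $u^x$ in $L^2(\Omega')$ on each sheet.

(ii) We have $\langle e_\nu,e_{\nu'}\rangle=\langle\chi_1u_\nu,\chi_1u_{\nu'}\rangle_\mu+O(e^{-c/\hbar})$, and $\|e_\nu\|$ has a positive limit as $(I_\nu,\hbar)\to0$. Moreover,
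$$\|(\hat H-K(I_\nu;\hbar))e_\nu\|\le C(|I_\nu|+\hbar)^L.\tag{3.5}$$

(iii) The polynomial $K$ is real and even in $\hbar$.

(iv) In $L^2(\Omega')$, $e_\nu$ differs negligibly from the sum of $u^x(\cdot,I_\nu)$ over the sheets.

*Proof.* (i) We have $d^{2d}z=d\vartheta\,dJ$. By (3.2), the integrand is $\hbar^{-d/2}e^{i\vartheta\cdot(\nu'-\nu)}$ times a periodic function whose $\vartheta$-derivatives are all $O(e^{-c|I_\nu-J|^2/\hbar})$. Integration by parts in $\vartheta$ gives the first bound, and Schur's test gives the second.

On a position sheet, $W^x$ is real and $W^x_{xI}$ is invertible. The phase difference divided by $\hbar$ has gradient at least $c|\nu-\nu'|$ and higher derivatives $O(|\nu-\nu'|)$. The same argument applies after inserting a cutoff in $x$.

(ii) By (3.2), $u_\nu$ is exponentially small in the weighted sense where $\chi_1$ varies. The first claim follows from Hörmander's estimate $\|(1-\mathcal{BB}^*)f\|_\mu\le C\hbar^{1/2}\|\bar\partial f\|_\mu$ [18]. The second follows from Laplace's method in $J$. Integration by parts gives

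$$x\,\mathcal B^*f=\mathcal B^*(z+\hbar\partial_z-\hbar\partial_{\bar z})f,\qquad\partial_x\mathcal B^*f=\mathcal B^*(\partial_z+\partial_{\bar z})f.$$

These identities and (3.4) imply (3.5).

(iii) Self-adjointness and (ii) give $\operatorname{Im}K(I_\nu;\hbar)=O(\hbar^L)$ whenever $I_\nu=O(\hbar)$. Suppose that $\operatorname{Im}K\neq0$, and let $Q$ be its lowest homogeneous part, which has degree less than $L$. Along a sequence $\hbar\to0$, the lattices $\{I_\nu/\hbar\}$ converge to a translate of $\mathbb Z^d$. The polynomial $Q(\cdot\,;1)$ vanishes on this translate, so $Q=0$, a contradiction.

For evenness, let $u_\pm$ be $u$ evaluated at $\pm\hbar$. The transpose of $\hat H_B(\hbar)$ is $\hat H_B(-\hbar)$. Hence $u_-\hat H_B(\hbar)u_+-u_+\hat H_B(-\hbar)u_-$ is the divergence of a holomorphic vector field. This field is single valued, because the monodromies of $u_\pm$ cancel. Integrating over the closed $d$-cycle $\{J=0\}$ and using (3.4), we get

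$$[K(I;\hbar)-K(I;-\hbar)]\oint u_+u_-\,dz=O\big((|I|+|\hbar|)^L\big).$$

The integral tends to $\oint D\,dz=(2\pi)^d$. The bracket has degree less than $L$, so it vanishes.

(iv) Let $v$ be the sum over sheets, multiplied by a cutoff equal to one near $\overline{\Omega'}$. Consider $z$ with $\operatorname{Re}z$ near $\overline{\Omega'}$. Near the torus $J=I_\nu$, the stationary phase theorem quoted in Section III B shows that $e^{-Y/\hbar}(\mathcal Bv-\chi_1u_\nu)$ is negligible. Away from this torus both terms are negligible in $L^2(\mu)$, by nonstationary phase and (3.2). Now apply $\mathcal B^*$. The remaining values of $\operatorname{Re}z$ contribute $O(e^{-c/\hbar})$ to the norm on $\Omega'$. ∎

### B. A saddle-point expansion that is uniform in time

We treat the two representations together. Let $w$ denote $z$ or $x$. For $w=x$, read $W^x,a^x,u^x$ in place of $W,a,u$, and set $Y=J=0$. A *lift* of $w$ is a choice of $\vartheta\in\mathbb R^d$ such that $(\vartheta,J)$ lies above $w$. It fixes the branches of $W$ and $a$. Put

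$$\Gamma=W+G,\qquad\Phi(w,I,t)=\Gamma-tK_0(I).$$

Primes denote derivatives in $I$. The equation $\Phi'=0$ reads

$$\theta(w,I)=-\nabla G(I)+t\nabla K_0(I).\tag{3.6}$$

It describes a trajectory of $K_0$ that runs from the initial manifold to $w$.

Let $\tilde K(I;\hbar)=K_0+O(\hbar^2)$ be holomorphic, and real for real arguments. Let $b(w,I,t;\hbar)$ be holomorphic in $(w,I)$, uniformly bounded, and *periodic*, that is, unchanged when the lift is shifted by $2\pi k$. For each lift define

$$U[\tilde K,b]=(2\pi\hbar)^{-d/2}\int_{\mathbb R^d}\chi\,g\,a\,b\;e^{i(\Gamma-t\tilde K)/\hbar}\,dI .$$

The holomorphic amplitude $g=\sum_{j=0}^L\hbar^jg_j(I)$, with $g_0(0)\ne0$, will be chosen below. Shifting the lift by $2\pi k$ multiplies the integrand by $e^{2\pi ik\cdot[(I+I_*)/\hbar+\ell/2]}$. Poisson summation therefore gives the exact identity

$$c_\hbar\sum_{\rm lifts}U[\tilde K,b]=\sum_\nu\gamma_\nu e^{-it\tilde K(I_\nu;\hbar)/\hbar}(bu)(w,I_\nu),\qquad\gamma_\nu=c_\hbar\Big(\frac{\hbar}{2\pi}\Big)^{d/2}\big(\chi ge^{iG/\hbar}\big)(I_\nu).\tag{3.7}$$

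For $w=x$ the right side includes a sum over sheets. By (3.3), $|\gamma_\nu|^2\le C\hbar^{d/2}e^{-c|I_\nu|^2/\hbar}$, so $\sum_\nu|\gamma_\nu|^2\le C$.

Let $\tilde K^*(v)=\operatorname{stat}_I[v\cdot I-\tilde K(I)]$ denote the local Legendre transform, and set

$$\tilde\lambda(I;\hbar)=(\tilde K^*-K_0^*)(\nabla K_0(I)).\tag{3.8}$$

We use the following form of stationary phase [19]. Let $f(I)$ be holomorphic, depend smoothly on parameters, and satisfy $\operatorname{Im}f\ge0$ for real $I$. Suppose that at one parameter value it has a nondegenerate real critical point at which $\operatorname{Im}f=0$. Then, for nearby parameters, the localized integral of $e^{i\Lambda f}$ times a bounded holomorphic amplitude has the usual saddle-point expansion at the nearby complex critical point. The remainder after $m$ terms is uniformly $O(\Lambda^{-m-d/2})$.

From now on, pointwise estimates of wavefunctions are understood after multiplication by $e^{-Y/\hbar}$. For a small constant $r_1$, call a lift *active* if (3.6) has a solution $I\in\mathbb C^d$ with $|I|+|J|<r_1$.

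**Lemma 2.** The inactive lifts contribute negligibly to (3.7), and there are $O((1+t)^d)$ active lifts. For an active lift, $I$ is unique and $U[\tilde K,b]$ differs negligibly from $e^{i\tilde\sigma/\hbar}\,\mathcal Db$, where

$$\tilde\sigma=\Phi+\hbar\sigma_1+t\tilde\lambda(I;\hbar)+\hbar^2r(w,I,t;\hbar),\qquad e^{i\sigma_1}=(ga)|_{\hbar=0}\det(-i\Phi'')^{-1/2}.\tag{3.9}$$

The function $r$ is periodic, holomorphic in $(w,I,\hbar)$ on a fixed neighbourhood, and bounded uniformly in $t$. The linear operator $\mathcal D$ preserves periodicity and satisfies $\mathcal D1=1$. It is $1+O(\hbar)$, uniformly in $t$, between supremum norms on nested fixed neighbourhoods. Finally,

$$|e^{i\tilde\sigma/\hbar}|\le Ce^{-c(|I|^2+|J|^2)/\hbar}.\tag{3.10}$$

*Proof.* At $I=J=0$ we have $\operatorname{Im}\Gamma''>0$, while $K_0''$ is real and invertible. The matrices $(\Gamma''-tK_0'')/(1+t)$, for $0\le t\le\infty$, thus form a compact set of invertible matrices. By continuity,

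$$\|(\Gamma''-t\tilde K'')^{-1}\|\le C/(1+t)\tag{3.11}$$

on a fixed complex neighbourhood. On a small enough neighbourhood the gradient of the phase is also injective.

Put $f=(\Gamma-t\tilde K+iY)/(1+t)$ and $\Lambda=(1+t)/\hbar$. For real $I$, (3.2) and (3.3) give

$$(1+t)\operatorname{Im}f\ge c(|I|^2+|J|^2).\tag{3.12}$$

Lifts with $|k|\ge C(1+t)$ are inactive. They contribute $O((\hbar/|k|)^m)$ for every $m$, by integration by parts. For the other lifts, $f$ belongs to a smooth family with a compact set of parameters $\big(w,(1+t)^{-1/2},k/(1+t),\hbar\big)$. By (3.12), shrinking the support of $\chi$ costs $O(e^{-c/\hbar})$. For an inactive lift, either $|J|$ or $|f'(0)|$ is bounded below, and the integral is $O(\hbar^\infty)$. For an active lift the quoted theorem applies, uniformly by compactness. We keep $L$ terms.

It remains to find the form of the expansion. Let $I$ solve (3.6). At $I+\xi$, the phase $\Gamma-t\tilde K$ equals

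$$\Phi(I)+\big[\Gamma(I+\xi)-\Gamma(I)-\Gamma'(I)\cdot\xi\big]+t\big[K_0(I)+\nabla K_0(I)\cdot\xi-\tilde K(I+\xi)\big].$$

Both brackets are periodic functions of $(w,I)$. The second has a critical point $\xi_\infty=O(\hbar^2)$, with critical value $\tilde\lambda$. At $\xi_\infty$ the first has gradient $O(\hbar^2)$ and value $O(\hbar^4)$.

By (3.11), the critical point of the whole phase is $\xi_\infty+O(\hbar^2/(1+t))$, and the critical value is $\Phi+t\tilde\lambda+O(\hbar^4)$, uniformly in $t$. The saddle-point corrections are powers of $\hbar/(1+t)$ multiplying differential operators with bounded periodic holomorphic coefficients. Taking the logarithm for $b=1$ gives (3.9). The quotient of the expansions for $b$ and for $1$ defines $\mathcal Db$, and Cauchy's estimates give the stated bound on $\mathcal D$.

For (3.10), write the critical point of $f$ as $I_1+iI_2$ and write $f''(0)=M_1+iM_2$, with real and imaginary parts displayed. This matrix has a bounded inverse and $M_2\ge0$. At the real point $\hat I=I_1+\delta M_1I_2$, for small $\delta>0$ and then small $r_1$,

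$$2\operatorname{Im}[f(\hat I)-f(I_1+iI_2)]\le-I_2\cdot M_2I_2-\delta|M_1I_2|^2+Cr_1|I_2|^2\le-c|I_2|^2 .$$

Combining this with (3.12) at $\hat I$ proves (3.10). ∎

For $\tilde K=K$ we drop the tildes and write $\sigma=\sum_j\hbar^j\sigma_j$ and $\lambda=\sum_j\hbar^j\lambda_j$. By Lemma 1(iii), $\lambda$ is real and even in $\hbar$. Thus

$$\sigma_j=t\lambda_j(I)+O(1)\quad(j\ge2),\qquad\lambda_j=0\ \text{ for odd }j.\tag{3.13}$$

We now choose $g$. At $t=0$ there is one active lift near $z_c=x_c-ip_c$ and none elsewhere. The functions $\sigma_0$ and $T_0$ generate the same manifold and agree at $z_c$, so they are equal. The map from $z$ to the solution $I$ of (3.6) is locally biholomorphic, and $g_j$ enters the $j$th term of the expansion with a nonzero factor. We can therefore choose $g_0,g_1,\dots$ successively so that $\sigma_j=T_j$ at $t=0$ for all $j\le L$.

Then (3.7) and Lemma 2 show that $\sum_\nu\gamma_\nu\chi_1u_\nu$ differs negligibly from $\mathcal B\psi(0)$. Applying $\mathcal B^*$, and using Duhamel's formula with (3.5), we obtain

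$$\psi(t)=\sum_\nu\gamma_\nu e^{-itK(I_\nu;\hbar)/\hbar}e_\nu+\text{negligible}.\tag{3.14}$$

Indeed, the Duhamel term is $O(t\hbar^{L/2-1-d/4})$.

### C. Truncation at order N

The number of significant terms grows with $t$, so estimating their truncation errors one by one would lose powers of $t$. Instead we identify the truncated sum with another sum of the form (3.7).

Let $K^{[N]}$ be the Legendre transform of the degree-$N$ Taylor polynomial of $K^*$ in $\hbar$. It is real and even in $\hbar$. The first omitted even power is $\hbar^{n+1}$, and first variations of a function and of its Legendre transform are opposite. Hence

$$K^{[N]}=K+\hbar^{n+1}\lambda_{n+1}(I)+O(\hbar^{n+3}).\tag{3.15}$$

Apply Lemma 2 with $\tilde K=K^{[N]}$. By (3.15), $\tilde\sigma$ and $\sigma$ have the same Taylor coefficients through order $N$. By construction, $t\tilde\lambda$ has no terms of higher order. Therefore

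$$\tilde\sigma=\sum_{j\le N}\hbar^j\sigma_j+\hbar^{N+1}r_N,$$

where $r_N$ is periodic, holomorphic and **bounded uniformly in $t$**. In particular, (3.10) also holds for the truncated exponent.

Since $\mathcal D=1+O(\hbar)$, a finite Neumann series gives a bounded periodic holomorphic $b$ such that

$$\mathcal D(1+\hbar^Nb)=e^{-i\hbar^Nr_N}+O(\hbar^L).$$

Lemma 2 and (3.7) now give, up to a negligible error,

$$c_\hbar\sum_{\rm active}e^{\frac i\hbar\sum_{j\le N}\hbar^j\sigma_j}=\sum_\nu\gamma_\nu e^{-itK^{[N]}(I_\nu;\hbar)/\hbar}\big((1+\hbar^Nb)u\big)(w,I_\nu).\tag{3.16}$$

### D. From saddle points to the true trajectories

**Lemma 3.** The sums (2.7) are finite and well defined, and they differ negligibly from the left side of (3.16).

*Proof.* **Trajectories.** Label a trajectory by its initial action $\eta$. Compare it with the model trajectory

$$I=\eta,\qquad\theta^\circ(\eta,s)=-\nabla G(\eta)+s\nabla K_0(\eta).$$

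For a constant $R$, let $\mathcal E_R=\{\eta:|\eta|<R\rho,\ |\operatorname{Im}\theta^\circ(\eta,t)|<R\rho\}$. Since $\theta^\circ$ is affine in $s$, we have $\operatorname{Im}\theta^\circ=O(\rho)$ on $\mathcal E_R\times[0,t]$. By (3.1) and a continuity argument, the true trajectory exists there and satisfies

$$I-\eta=O(t\rho^{L+1}),\qquad\theta-\theta^\circ=O((1+t)^2\rho^L).$$

The two velocities also differ negligibly. A ball of radius $c\rho/(1+t)$ about any point of $\mathcal E_R$ lies in $\mathcal E_{R+1}$. By Cauchy's estimates, each $\eta$-derivative thus costs only a fixed power of $\hbar$.

Every admissible trajectory belongs to $\mathcal E_R$ for one fixed $R$. Indeed, $\operatorname{Im}A>0$ and (2.6) at $s=0$ give $y-x_c=O(\rho)$, and so $\eta=O(\rho)$. While $|I-\eta|\le\rho$ and the trajectory stays in the coordinate domain, (3.1) keeps $I$ negligibly close to $\eta$, and (2.6) gives $\operatorname{Im}\theta=O(\rho)$. The trajectory therefore cannot leave this region, and $\operatorname{Im}\theta^\circ(\eta,t)=O(\rho)$.

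Differentiating (3.6) gives, for the model,

$$\partial w/\partial\eta=-(\partial w/\partial\theta)\,\Phi''.$$

By (3.11), the inverse of this matrix is $O(1/(1+s))$, and the same holds for the true trajectory. Hence $Z$ is invertible throughout $[0,t]$. If $x(t)\in\Omega$, then $X$ is invertible at the final time and $ZX^{-1}$ is bounded.

**The phases $T_j$.** Apply $i\hbar\partial_t-\hat H_B$ to the formal expansion of $U[K,1]$. By (3.4),

$$\partial_t\sigma+e^{-i\sigma/\hbar}\hat H_Be^{i\sigma/\hbar}=\mathcal D\epsilon$$

through order $N$. The coefficient of $\hbar^j$ in $\mathcal D$ contains at most $2j$ derivatives. The coefficient of $\hbar^j$ on the right is therefore $O(|I|^{L-2j})$. So along the model trajectories the $\sigma_j$, $j\le N$, satisfy (2.3) with negligible residuals. They have the same initial values as the $T_j$, and they are $O(1+t)$.

Regard $T_j$ and $\sigma_j$ as functions of $(\eta,s)$. Integrating the first equation of (2.3) shows that $T_0-\sigma_0$ is negligible. Suppose that the same holds for all indices below $j$ on $\mathcal E_{R+1}$. We have $\partial_z=(\partial z/\partial\eta)^{-T}\partial_\eta$. By Cauchy's estimates, the arguments of $\mathcal P_j$ are bounded by fixed powers of $\hbar$ and differ negligibly on $\mathcal E_R$. Integration in $s$ shows that $T_j-\sigma_j$ is negligible there. The number of steps is independent of $L$.

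**The phases $S_j$ and their signs.** Expand the formal double integral over $(x,I)$ in either order. This shows that the model phases in the two representations are related by (2.4), provided the square roots agree.

To check the roots, note that $t|\operatorname{Im}\eta|=O(\rho)$ on $\mathcal E_R$, because $K_0''(0)$ is real and invertible. The joint Hessian, multiplied by $-i$, is

$$\begin{pmatrix}1-iW^x_{xx}&-iW^x_{xI}\\-iW^x_{Ix}&-i\Phi''\end{pmatrix}.$$

Its real part is $\operatorname{diag}(1,\operatorname{Im}G''(0))+O(\rho)$, which is uniformly positive. The Gaussian integral converges absolutely, and both orders of integration produce principal roots.

One Schur complement is the model value of $1-i\nabla^2S_0=ZX^{-1}$. It also has uniformly positive real part. The principal logarithm in (2.4) is therefore defined and is the correct branch. It follows from (2.4) that the $S_j$ differ negligibly from their model values.

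**Counting.** An admissible trajectory ending at $w$ determines a lift of $w$. Its label $\eta$ solves (3.6) up to a negligible error, so this lift is active and $I-\eta$ is negligible. The true endpoint map has a bounded inverse derivative, and its second derivatives are bounded by a fixed power of $\hbar$. It is thus invertible on balls whose radii are fixed powers of $\hbar$. Consequently, distinct admissible trajectories give distinct lifts.

Conversely, take an active lift with $|I|+|J|\le c_1\rho$. Its model trajectory has imaginary part at most $Cc_1\rho$ at both ends, and hence throughout, after increasing $C$. Choose $c_1$ so that this is below $\rho/2$. The inverse function theorem gives a negligibly close true trajectory ending at $w$, and this trajectory is admissible.

Every unmatched active lift therefore has $|I|+|J|>c_1\rho$. By (3.10), each contributes $O(e^{-c\hbar^{-1/3}})$. There are only $O((1+t)^d)$ terms, which proves the lemma. ∎

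### E. Proof of the theorem

Combine Lemma 3 with (3.16). By Lemma 1(i) and $\sum_\nu|\gamma_\nu|^2\le C$, the terms containing $\hbar^Nb$ have total norm $O(\hbar^N)$. Hence

$$\Psi_N^{\rm u}(t)=\sum_\nu\gamma_\nu e^{-itK^{[N]}(I_\nu;\hbar)/\hbar}e_\nu+O(\hbar^N)\tag{3.17}$$

in $L^2(\mathbb R^d)$. By Lemma 1(iv), the same formula holds for $\Psi_N$ in $L^2(\Omega)$. This proves the second claim of (b).

By (3.15), the phase factors in (3.14) and (3.17) differ by at most $C\hbar^nt$. Lemma 1(i) now gives (a).

For the remaining claims we may discard the terms with $|I_\nu|>\rho$. The other $e_\nu$ are orthogonal up to negligible errors. To see this, fix $0<\delta<1/(3\tau+3)$. For $|\nu-\nu'|>\hbar^{-\delta}$, use Lemma 1(i) and (ii). For $0<|\nu-\nu'|\le\hbar^{-\delta}$, the Diophantine condition gives

$$|K(I_\nu;\hbar)-K(I_{\nu'};\hbar)|\ge\hbar\big(|\omega\cdot(\nu-\nu')|-C\rho|\nu-\nu'|\big)\ge c\hbar^{1+\delta\tau}.$$

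Then (3.5) and self-adjointness show that $\langle e_\nu,e_{\nu'}\rangle$ is negligible.

By (3.14), the weights $\pi_\nu=|\gamma_\nu|^2\|e_\nu\|^2$ sum to one up to a negligible error. Equation (3.17) then gives the first claim of (b), and also

$$\langle\psi,\Psi_N^{\rm u}\rangle=\sum_\nu\pi_\nu e^{-it(K^{[N]}-K)(I_\nu;\hbar)/\hbar}+O(\hbar^N).$$

Put $I_\nu=\hbar^{1/2}\xi$. For bounded $\hbar^{n+1/2}t$ and $|I_\nu|\le\rho$, the exponent is uniformly

$$-i\hbar^nt\,\lambda_{n+1}(0)-i\hbar^{n+1/2}t\,\nabla\lambda_{n+1}(0)\cdot\xi+o(1).$$

By (3.7) and Lemma 1(ii), the weights give a Riemann sum of mesh $\hbar^{1/2}$ for the normalized density proportional to $e^{-\xi\cdot\operatorname{Im}G''(0)\xi}$. The Fourier transform of this Gaussian proves (c), with

$$\alpha=\lambda_{n+1}(0),\qquad\beta=\tfrac14\nabla\lambda_{n+1}(0)\cdot[\operatorname{Im}G''(0)]^{-1}\nabla\lambda_{n+1}(0).\tag{3.18}$$

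This completes the proof. ∎

## IV. The Quartic Double Well

Let $V=v_4x^4-v_2x^2$ with $v_2,v_4>0$, and let the centre of the packet have energy $E>0$. The example of Ref. [2] is of this kind. If $x_+$ is the right turning point, the period is

$$4\int_0^1\frac{ds}{\sqrt{2(1-s^2)\,[v_4x_+^2(1+s^2)-v_2]}}.$$

Its derivative with respect to $x_+$ is negative, so the theorem applies for every $E>0$. The caustic consists of the two turning points.

The eigenvalues near $E$ obey the all-orders Bohr–Sommerfeld rule, whose coefficients are analytic for $E>0$ [20]. Equation (3.5) and the lattice argument of Lemma 1(iii) identify the Taylor coefficients of $K$ with those of this rule. Expanding (3.8) gives

$$\lambda_2=-K_2,\qquad\lambda_4=-K_4+\frac{(K_2')^2}{2K_0''}.$$

As $E\to\infty$, rescaling $x$ by $E^{1/4}$ makes the quadratic term a regular perturbation. The coefficients are then asymptotic to those of the pure quartic oscillator. Inverting the series of Ref. [21] gives, in terms of the total action $\mathcal I$,

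$$K=C_0\,\mathcal I^{4/3}\Big[1+\frac{\hbar^2}{9\pi\mathcal I^2}-\frac{C_1\hbar^4}{\mathcal I^4}+\cdots\Big],\qquad C_0>0,\quad C_1\approx0.0035>0 .$$

### A. First order approximation, N = 1

Here $n=1$, and $\lambda_2\sim-C_0\,\mathcal I^{-2/3}/(9\pi)$ at high energy. So $\lambda_2$ is a nonconstant analytic function of $E$. It follows that $\alpha\ne0$ and $\beta>0$ outside a discrete set of energies.

At the revival time scale $t\sim\hbar^{-1}$, the first order has the correct shape but develops an overall phase error of order one. Its fidelity decays on the scale $t\sim\hbar^{-3/2}$.

### B. Second order approximation, N = 2

Here $n=3$, and $\lambda_4\sim C_0\big[C_1+1/(162\pi^2)\big]\mathcal I^{-8/3}$. Again $\alpha\neq0$ and $\beta>0$ outside a discrete set of energies.

The error is $O(\hbar^2)$ up to the revival scale, and it is still $O(\hbar)$ at the superrevival scale $t\sim\hbar^{-2}$. The overall phase is lost at $t\sim\hbar^{-3}$, and the fidelity decays on the scale $t\sim\hbar^{-7/2}$. Including $S_3$ changes neither of these two scales.

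## V. Summary

For a Gaussian packet on a nondegenerate KAM torus, we have answered the questions of Ref. [2] on superposition, convergence as $\hbar\to0$, and time of validity. It suffices to keep the trajectories satisfying (2.6), with unit weights and the signs given by (2.4). The exponents $S_j$ with $j\ge2$ grow at most linearly in time, and the odd ones stay bounded. Truncation acts as the real level shift (3.15), so the uniform approximation keeps its norm even after it has lost its accuracy. Any prescribed power of $1/\hbar$ in time is reached at a finite order.

The result has limits. It is an asymptotic $L^2$ estimate and gives no relative accuracy in exponentially small tunnelling tails, where other trajectories can matter. Near caustics the uniform approximation must be used. The number of trajectories grows with time, and we make no claim about computational cost. Chaotic initial conditions, resonant tori and nonpolynomial potentials are not covered.

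## References

1. M. Boiron and M. Lombardi, J. Chem. Phys. **108**, 3431 (1998).
2. Y. Goldfarb, J. Schiff and D. J. Tannor, arXiv:0707.0117.
3. D. Huber and E. J. Heller, J. Chem. Phys. **87**, 5302 (1987); D. Huber, E. J. Heller and R. G. Littlejohn, ibid. **89**, 2003 (1988).
4. J. Schiff, Y. Goldfarb and D. J. Tannor, arXiv:0807.4659.
5. T. Van Voorhis and E. J. Heller, Phys. Rev. A **66**, 050501 (2002).
6. H. Pal, M. Vyas and S. Tomsovic, arXiv:1510.08051.
7. W. Koch and D. J. Tannor, arXiv:1701.01378 and arXiv:1802.06407.
8. H. Wang and S. Tomsovic, arXiv:2108.04301.
9. I. Aniceto, J. Feldbrugge and C. J. Howls, arXiv:2606.28271; J. Feldbrugge, arXiv:2611.12510.
10. M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997); G. A. Hagedorn and A. Joye, arXiv:math-ph/9911036.
11. R. Schubert, R. O. Vallejos and F. Toscano, arXiv:1112.4056; R. Taboada, arXiv:2602.22834.
12. D. Robert, Contemp. Math. **447**, 219 (2007); O. Lablée, Asymptot. Anal. **77**, 1 (2012).
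13. F. Toscano, R. O. Vallejos and D. A. Wisniacki, arXiv:0907.1220.
14. Y. Colin de Verdière, Invent. Math. **43**, 15 (1977); G. Popov, Ann. Henri Poincaré **1**, 223 and 249 (2000).
15. M. V. Berry and M. Tabor, Proc. R. Soc. Lond. A **349**, 101 (1976).
16. A. Voros, Phys. Rev. A **40**, 6814 (1989).
17. N. Zamstein and D. J. Tannor, J. Chem. Phys. **140**, 041105 (2014).
18. M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chapter 13.
19. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 7.7.12; A. Melin and J. Sjöstrand, Lecture Notes in Math. **459**, 120 (1975), Section 2. The argument for (3.10) follows the latter.
20. J. L. Dunham, Phys. Rev. **41**, 713 (1932); Y. Colin de Verdière, Ann. Henri Poincaré **6**, 925 (2005).
21. C. M. Bender, K. Olaussen and P. S. Wang, Phys. Rev. D **16**, 1740 (1977).
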